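\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}

\title{Dimension and enumeration of nerves of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a simplicial complex whose faces have at most $r$ vertices and whose non-faces have at least $s$ vertices is the nerve of convex sets in $\R^{2r-s+1}$. This dimension is optimal for all $2\le s\le r+1$. In particular, every $r$-uniform hypergraph is the intersection hypergraph of convex sets in $\R^{r+1}$, whereas the theorem of Wegner and Perel'man uses $\R^{2r-1}$. We apply the construction to show that the number of $d$-representable complexes on $n\ge 3d$ vertices is $\exp\Theta\bigl(\binom nd\log\frac nd\bigr)$ with absolute implied constants, and to estimate the number of their $k$-skeleta for all $d$ and $k$.
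\end{abstract}

\section{Introduction}

The \emph{nerve} of convex sets $C_1,\dots,C_n$ is the simplicial complex
\[
\Bigl\{\sigma\subseteq[n] \Bigm| \bigcap_{i\in\sigma}C_i\neq\emptyset\Bigr\},
\]
and the nerves of convex sets in $\R^d$ are the \emph{$d$-representable} complexes. We allow the sets to be empty. Every nerve can be realized by polytopes in the same space, as one sees by keeping one witness point for each face. For background we refer to Tancer's survey \cite{tancer_survey}.

Two classical theorems say which parts of a nerve are constrained. By Helly's theorem, the intersections of at most $d+1$ sets in $\R^d$ determine all the others. At the other end, Wegner \cite{wegner} and Perel'man \cite{perelman} proved that every $k$-dimensional complex is $(2k+1)$-representable, so the intersections of at most $(d+1)/2$ sets are arbitrary. Tancer \cite{tancer_fixed} showed that $2k+1$ cannot be lowered.

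Bukh and Jeffs \cite{bukh_jeffs} approached the range between these theorems by counting. They showed that, for fixed $d$, the number $f_d(n)$ of $d$-representable complexes on $[n]$ is $e^{\Theta(n^d\log n)}$. Their upper and lower bounds on $\log f_d(n)$ differ by a factor exponential in $d$. They also asked for the number $f_{d,k}(n)$ of $k$-skeleta of these complexes, which was open for all $k<d\le 2k$ except $(d,k)=(2,1)$.

We show that convex sets are much more flexible than the Wegner--Perel'man theorem suggests: in $\R^d$, the intersections of exactly $d-1$ sets are arbitrary. This fact is the key to both counting problems.

\paragraph{The dimension of a representation.}
An \emph{$(r,s)$-complex} is a simplicial complex in which every face has at most $r$ vertices and every non-face has at least $s$ vertices. Our main result finds the dimension that these complexes need.

\begin{theorem}\label{thm:dimension}
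Let $2\le s\le r+1$. Every $(r,s)$-complex is $(2r-s+1)$-representable, and some $(r,s)$-complex is not $(2r-s)$-representable.
\end{theorem}

The case $s=2$ consists of the theorems of Wegner, Perel'man and Tancer. The case $s=r+1$ is elementary: use generic hyperplanes in $\R^r$ and Helly's theorem. To our knowledge, all the cases in between are new. The case $s=r$ gives the following.

\begin{corollary}\label{cor:hypergraph}
Let $r\ge2$. Every $r$-uniform hypergraph is the family of intersecting $r$-tuples of some convex sets in $\R^{r+1}$. This is false in $\R^r$.
\end{corollary}

Theorem~\ref{thm:dimension} also determines the dimension needed by a typical complex. Here the Wegner--Perel'man theorem gives only about $n$.

\begin{corollary}\label{cor:typical}
For almost every simplicial complex on $[n]$, the least $d$ for which it is $d$-representable satisfies $|d-n/2|<6$.
\end{corollary}

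\paragraph{Counting nerves.}
For fixed $d\ge2$, the bounds of \cite{bukh_jeffs} place $\log f_d(n)/(n^d\log n)$ asymptotically between $3/d^d$ and $2/(d-1)!$. We reduce the gap to a factor of $e$, and we no longer require $d$ to be fixed.

\begin{theorem}\label{thm:count}
There is an absolute constant $C$ such that, for all $d\ge1$ and $n\ge 3d$,
\[
\frac2e\binom nd\Bigl(\log\frac nd-C\Bigr)\le\log f_d(n)\le 2\binom nd\Bigl(\log\frac nd+C\Bigr).
\]
Moreover, $\log f_d(n)=\Theta\bigl(\binom nd\log\frac nd\bigr)$ throughout this range, with absolute implied constants.
\end{theorem}

\paragraph{Counting skeleta.}
By Helly's theorem, $f_{d,k}(n)=f_d(n)$ if $d\le k$. Above that range, a single dimension separates these few skeleta from almost all complexes.

\begin{theorem}\label{thm:skeleta}
Fix $k\ge1$ and $d\ge k+1$.
\begin{itemize}
\item[(a)] If $d\ge k+2$, then $f_{d,k}(n)=(1+o(1))2^{\binom n{k+1}}$. If also $d\le 2k$, then among the complexes on $[n]$ of dimension at most $k$, the proportion that are not $k$-skeleta of $d$-representable complexes is $2^{-\Theta(n^{d-k-1})}$.
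\item[(b)] If $d=k+1$, then $f_{d,k}(n)=2^{(c_d+o(1))\binom nd}$ for a constant $c_d$ with $1/e<c_d<1$. Furthermore, $\limsup_{d\to\infty}c_d\le 3/4$.
\end{itemize}
\end{theorem}

The value $c_2=3/4$ is known from the work of Pach and T\'oth \cite{pach_toth} and of Pach, Reed and Yuditsky \cite{pry}. We do not determine $c_d$ for $d\ge3$, nor the leading constant in Theorem~\ref{thm:count}.

\section{The optimal dimension: proof of Theorem \ref{thm:dimension}}\label{sec:dimension}

\paragraph{Upper bound.}
Let $1\le s\le r+1$ and $n\ge r$. Choose $\varepsilon>0$ small in terms of $r$, and define numbers $0<t_1<\dots<t_n$ by
\[
t_n\eqdef\varepsilon,\qquad t_{v-1}\eqdef t_v^{2r+2}.
\]
With each $\sigma\in\binom{[n]}r$ we associate the monic polynomial
\[
P_\sigma(x)\eqdef\prod_{a\in\sigma}(x-t_a)^2.
\]
Put $k_c\eqdef 2(r-s+c)+1$ for $1\le c\le s$. Thus $k_1,\dots,k_{s-1}$ are the $s-1$ largest odd numbers below $2r$, and $k_s=2r+1$. For a monic polynomial $g$ of degree $2r$, let $\pi(g)\in\R^{2r-s+1}$ be the list of its non-leading coefficients, with those of $x^{k_1},\dots,x^{k_{s-1}}$ left out. Define
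\[
p_\sigma\eqdef\pi(P_\sigma),\qquad C_v\eqdef\conv\{p_\sigma\mid v\in\sigma\}.
\]

\begin{example}
For $r=s=3$, the point $p_{\{a,b,c\}}\in\R^4$ consists of the coefficients of $1$, $x$, $x^2$ and $x^4$ in $(x-t_a)^2(x-t_b)^2(x-t_c)^2$.
\end{example}

If no coefficient is left out, this is the familiar construction from the dual of a cyclic polytope that underlies the Wegner--Perel'man theorem. It works because evaluation at $t_v$ is nonnegative on every $P_\sigma$ and vanishes exactly when $v\in\sigma$. After coefficients are left out, we can no longer evaluate. However, membership in $C_v$ provides a double root, which is one condition more than is needed. We use the spare condition to recover one missing coefficient approximately. The widely separated scales, in the spirit of the stretched grids of Bukh, Matou\v sek and Nivasch \cite{bmn}, make the error harmless at the next step.

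\begin{proposition}\label{prop:key}
Let $T\subseteq[n]$ with $|T|\ge s$. Then $\bigcap_{v\in T}C_v$ is disjoint from $\conv\{p_\sigma\mid T\not\subseteq\sigma\}$.
\end{proposition}

\begin{proof}
When $|T|=r+1$, the assertion says that $\bigcap_{v\in T}C_v$ is empty, and this implies the assertion for larger sets. So we may assume that $|T|\le r+1$. Increasing $s$ replaces the points $p_\sigma$ by their images under a coordinate projection, so we may also assume that $|T|=s$. Write $T=\{v_1<\dots<v_s\}$ and $u_c\eqdef t_{v_c}$. All implied constants in this proof depend only on $r$.

Suppose that $q$ lies in both sets. Then $q=\pi(g_0)$, where $g_0=\sum_\sigma\nu(\sigma)P_\sigma$ and $\nu$ is a probability distribution on the $r$-sets that do not contain $T$. For each $c\in[s]$ we also have $q=\pi(g_c)$, where $g_c$ is a convex combination of the $P_\sigma$ with $v_c\in\sigma$. Hence
\[
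g_c(u_c)=g_c'(u_c)=0.
\]
The coefficients of $g_0,\dots,g_s$ are $O(1)$, and the difference of any two of these polynomials involves only the monomials $x^{k_1},\dots,x^{k_{s-1}}$.

We prove two statements by induction on $c=1,\dots,s$.
\begin{itemize}
\item[(i)] We have $g_i(u_c)=O(u_c^{k_c+1})$ for all $0\le i\le s$.
\item[(ii)] In each difference $g_i-g_{i'}$, the coefficients of $x^{k_1},\dots,x^{k_c}$ are $O(u_c)$.
\end{itemize}
Abbreviate $u=u_c$ and $k=k_c$, and write $g_i-g_c=\alpha_i x^k+h_i(x)$, where $h_i$ has no term of degree $k$. If $c>1$, then by induction the coefficients of $h_i$ in degrees below $k$ are $O(u_{c-1})$, and $u_{c-1}\le u^{2r+2}\le u^{k+1}$. If $c=1$, these coefficients vanish. In either case $h_i(u)$ and $uh_i'(u)$ are $O(u^{k+1})$. The linear functional
\[
L(g)\eqdef k\,g(u)-u\,g'(u)
\]
annihilates both $x^k$ and $g_c$. Therefore
\begin{equation}\label{eq:small}
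L(g_i)=L(h_i)=O(u^{k+1}).
\end{equation}

We claim that every $r$-set $\sigma$ satisfies
\begin{equation}\label{eq:positive}
P_\sigma(u)\le 2L(P_\sigma)+O(u^{k+1}).
\end{equation}
If $v_c\in\sigma$, then $P_\sigma(u)=L(P_\sigma)=0$. Otherwise, let $j$ be the number of elements of $\sigma$ that are smaller than $v_c$. For each $a\in\sigma$, one of $t_a/u$ and $u/t_a$ is at most $\varepsilon$, and so
\[
\frac{uP_\sigma'(u)}{P_\sigma(u)}=\sum_{a\in\sigma}\frac{2u}{u-t_a}=2j+O(\varepsilon).
\]
Thus $L(P_\sigma)=(k-2j+O(\varepsilon))P_\sigma(u)$. Recall that $k$ is odd. If $2j\le k-1$, then $L(P_\sigma)\ge\frac12P_\sigma(u)$. If $2j\ge k+1$, then $P_\sigma(u)\le u^{2j}\le u^{k+1}$, and $L(P_\sigma)=O(u^{k+1})$ as well. This proves \eqref{eq:positive}.

Each $g_i$ is nonnegative and is a convex combination of the $P_\sigma$. Averaging \eqref{eq:positive} and applying \eqref{eq:small} therefore gives (i). It follows that $\alpha_iu^k=g_i(u)-h_i(u)=O(u^{k+1})$, so $\alpha_i=O(u)$. This gives (ii) and completes the induction.

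Now let $\mathcal B_c$ be the family of $r$-sets that contain $v_{c+1},\dots,v_s$ but not $v_c$. The families $\mathcal B_1,\dots,\mathcal B_s$ cover the support of $\nu$. For $a\ne v_c$ we have $|u_c-t_a|\ge\frac12\max(u_c,t_a)$. Hence every $\sigma\in\mathcal B_c$ satisfies
\[
P_\sigma(u_c)\ge 4^{-r}u_c^{2(r-s+c)}\prod_{i>c}u_i^2\ge4^{-r}u_c^{k_c}.
\]
In the last step we used that the product is empty if $c=s$, and is at least $u_{c+1}^{2r}\ge u_c$ if $c<s$. Comparing this with (i) for $g_0$, we obtain $\nu(\mathcal B_c)=O(u_c)=O(\varepsilon)$ for every $c$. For small $\varepsilon$, this contradicts the fact that $\nu$ has total mass $1$.
\end{proof}

Let $\Delta$ be an $(r,s)$-complex on $[m]$, and take $n=m+r$. Extend each face $\sigma\in\Delta$ to an $r$-set $\hat\sigma$ by adding elements of $[n]\setminus[m]$. For $v\in[m]$, put
\[
D_v\eqdef\conv\{p_{\hat\sigma}\mid v\in\sigma\in\Delta\}\subseteq C_v.
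\]
If $\sigma\in\Delta$, then the sets $D_v$ with $v\in\sigma$ all contain $p_{\hat\sigma}$. If $T\subseteq[m]$ is a non-face, then $|T|\ge s$ and no $\hat\sigma$ contains $T$. So $\bigcap_{v\in T}D_v$ lies in both of the disjoint sets of Proposition~\ref{prop:key}, and is empty. Thus $\Delta$ is the nerve of $D_1,\dots,D_m\subset\R^{2r-s+1}$.

\paragraph{Lower bound.}
Let $V_r$ be the set of nonempty subsets of $[2r+1]$ of size at most $r$, ordered by inclusion. For $s=2$ the next proposition is Tancer's theorem \cite{tancer_fixed}; see White \cite{white} for a general form of that obstruction. We follow Tancer's approach and add $s-2$ test functions, as in the constraint method of Blagojevi\'c, Frick and Ziegler \cite{bfz}.

\begin{proposition}\label{prop:obstruction}
Let $s\ge2$ and $d\le 2r-s$. Let $(C_v)_{v\in V_r}$ be convex sets in $\R^d$ such that the sets indexed by any chain have a common point. Then some $s$ of the sets, whose indices do not form a chain, have a common point.
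\end{proposition}

\begin{proof}
For a probability vector $x$ on a finite set $E$ and a nonempty $A\subseteq E$, put
\[
w_A(x)\eqdef|A|\cdot\max\Bigl\{0,\ \min_{i\in A}x_i-\max_{i\notin A}x_i\Bigr\},
\]
where a maximum over the empty set is $0$. These are the coordinates of $x$ in the barycentric subdivision. They are continuous in $x$ and form a probability vector $w(x)$, which is supported on a chain of subsets of the support of $x$.

For a probability vector $x$ on $[2r+1]$, let $\lambda(x)\eqdef w(w(x))$. Each index $\sigma$ with $\lambda_\sigma(x)>0$ is a chain of subsets of the support of $x$, and these indices are nested. Denote the smallest of them by $\sigma(x)$.

Choose $q_\sigma\in\bigcap_{v\in\sigma}C_v$ for each nonempty chain $\sigma\subseteq V_r$, and put $q_\sigma=0$ for all other indices. Define $g(x)\eqdef\sum_\sigma\lambda_\sigma(x)q_\sigma$. If the support of $x$ has at most $r$ elements, then convexity gives
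\begin{equation}\label{eq:carrier}
g(x)\in C_v\qquad\text{for all }v\in\sigma(x).
\end{equation}
Next, fix signs with $\chi(\sigma,\tau)=-\chi(\tau,\sigma)\in\{\pm1\}$ for $\sigma\ne\tau$, and let $\chi(\sigma,\sigma)=0$. For $2\le j\le s-1$ define
\[
\varphi_j(x,y)\eqdef\sum_{|\sigma|+|\tau|=j}\chi(\sigma,\tau)\lambda_\sigma(x)\lambda_\tau(y).
\]

The vectors $z\in\R^{2r+1}$ with $\sum z_i=0$ and $\sum|z_i|=2$ form a sphere of dimension $2r-1$. The positive and negative parts $z^+$ and $z^-$ of such a vector are probability vectors. The map
\[
z\longmapsto\bigl(\operatorname{median}(z),\ g(z^+)-g(z^-),\ \varphi_2(z^+,z^-),\dots,\varphi_{s-1}(z^+,z^-)\bigr)
\]
is continuous and odd, and its target has dimension $d+s-1\le2r-1$. By the Borsuk--Ulam theorem it vanishes at some $z$.

Since the median of $z$ is zero, $z^+$ and $z^-$ have supports of size at most $r$. Write $\sigma=\sigma(z^+)$ and $\tau=\sigma(z^-)$. By \eqref{eq:carrier}, the point $g(z^+)=g(z^-)$ lies in $C_v$ for all $v\in\sigma\cup\tau$. The two supports are disjoint, so no member of $\sigma$ is comparable to a member of $\tau$. If $j=|\sigma|+|\tau|$ were at most $s-1$, then the minimality of $\sigma$ and $\tau$ would leave exactly one nonzero term in $\varphi_j(z^+,z^-)$, which is impossible. Hence $|\sigma\cup\tau|\ge s$, and any $s$ members of $\sigma\cup\tau$ that include one from each chain are as required.
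\end{proof}

The chains in $V_r$, together with all subsets of $V_r$ of size less than $s$, form an $(r,s)$-complex. By Proposition~\ref{prop:obstruction} it is not $(2r-s)$-representable. This finishes the proof of Theorem~\ref{thm:dimension}.

\paragraph{Proofs of the corollaries.}
Adding all sets of size less than $r$ to an $r$-uniform hypergraph gives an $(r,r)$-complex, which is $(r+1)$-representable. On the other hand, Proposition~\ref{prop:obstruction} with $s=r$ shows that the hypergraph of maximal chains in $V_r$ does not arise in $\R^r$. This proves Corollary~\ref{cor:hypergraph}.

Korshunov \cite{korshunov} proved that, in almost every antichain in $2^{[n]}$, all the sets have size within $3/2$ of $n/2$. Complexes correspond bijectively to antichains through their facets, and also through their minimal non-faces. So almost every complex is an $(r,s)$-complex with $r\le(n+3)/2$ and $s\ge(n-3)/2$, and has a non-face. Theorem~\ref{thm:dimension} represents it in dimension at most $(n+11)/2$. Helly's theorem, applied to a minimal non-face, shows that dimension at least $(n-5)/2$ is needed. This proves Corollary~\ref{cor:typical}.

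\section{Counting nerves: proof of Theorem \ref{thm:count}}\label{sec:count}

\paragraph{Upper bound.}
Put $N\eqdef\binom nd$ and $M\eqdef\binom n{d+1}$. Since $n\ge3d$, there are at most $2N$ subsets of $[n]$ of size at most $d$. So there are at most $4^N$ ways to choose the faces of these sizes. Fix such a choice, and call a $(d+1)$-set a \emph{candidate} if all its $d$-subsets are faces. By Helly's theorem, the nerve is determined once we know which candidates are faces.

We begin with a reduction due to Bukh and Jeffs \cite{bukh_jeffs}. Take a representation by polytopes $C_i$. For each face $\sigma$ of size $d$, let $[a_\sigma,b_\sigma]$ be the projection of $\bigcap_{i\in\sigma}C_i$ to the first axis. A candidate $\tau$ is a face exactly when the intervals of its $d$-subsets have a common point. For the nontrivial direction, apply Helly's theorem in the hyperplane above that point. Lengthen the intervals slightly so that all their endpoints are distinct, without changing which of them meet.

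We record the outcome by a single vector, as in Chow's theorem on threshold functions \cite{chow}. Let $\mathbf a_\sigma$ and $\mathbf b_\sigma$, for $\sigma\in\binom{[n]}d$, be a basis of $\R^{2N}$. Let $\psi$ be a linear functional with $\psi(\mathbf a_\sigma)=a_\sigma$ and $\psi(\mathbf b_\sigma)=b_\sigma$ for all faces $\sigma$ of size $d$. For each candidate $\tau$, the functional $\psi$ has a unique maximizer $y_\tau$ in the set
\[
E_\tau\eqdef\{0\}\cup\Bigl\{\mathbf a_\sigma-\mathbf b_{\sigma'}\Bigm|\sigma,\sigma'\in\tbinom\tau d\Bigr\},
\]
and $\tau$ is a face if and only if $y_\tau=0$.

The sum $\sum_\tau y_\tau$ determines all its terms. Indeed, suppose that $\sum_\tau y'_\tau=\sum_\tau y_\tau$ with $y'_\tau\in E_\tau$. Applying $\psi$ shows that each $y'_\tau$ is a maximizer, so $y'_\tau=y_\tau$. The sum is described by two lists of $N$ nonnegative integers, each with total at most $M$. Since $(M+N)/N=(n+1)/(d+1)\le n/d$, we conclude that
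\[
f_d(n)\le4^N\binom{M+N}N^2\le\Bigl(\frac{2en}d\Bigr)^{2N}.
\]

\paragraph{Lower bound.}
Bukh and Jeffs obtain many nerves by placing independent interval graphs along many segments. Proposition~\ref{prop:key} allows us to use a separate segment for \emph{every} $(d-1)$-subset of a set of vertices.

\begin{proposition}\label{prop:segments}
Let $d\ge2$, and let $U$ be a finite set with $|U|\ge d-1$. There are nondegenerate segments $S_\rho\subset\R^d$, indexed by $\rho\in\binom U{d-1}$, such that for every $\rho$:
\begin{itemize}
\item[(i)] some affine function vanishes on $S_\rho$ and is negative on all the other segments;
\item[(ii)] the sets $D_v\eqdef\conv\bigcup_{\sigma\ni v}S_\sigma$ satisfy $\bigcap_{v\in\rho}D_v=S_\rho$.
\end{itemize}
\end{proposition}

\begin{proof}
Take the points $p_\sigma\in\R^d$ and the sets $C_v$ of Section~\ref{sec:dimension} on the ground set $U$, with $r=s=d-1$. Fix $\rho$. Proposition~\ref{prop:key} shows that $p_\rho$ is outside the convex hull of the other points. So some linear functional $\ell$ satisfies $\ell(p_\sigma-p_\rho)<0$ for all $\sigma\ne\rho$.

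For $v\in\rho$, let $K_v$ be the convex cone generated by the vectors $p_\sigma-p_\rho$ with $v\in\sigma$. We claim that $\bigcap_{v\in\rho}K_v=\{0\}$. Otherwise some ray from $p_\rho$ meets every $C_v$, $v\in\rho$, in a nondegenerate segment. Let $q$ be the far end of the shortest of these segments, and suppose that this segment belongs to $C_w$. Write $q$ as a convex combination of the $p_\sigma$ with $w\in\sigma$. The weight of $p_\rho$ is zero, since otherwise $C_w$ would extend further along the ray. As $q\in\bigcap_{v\in\rho}C_v$, this contradicts Proposition~\ref{prop:key}.

In the product $(\R^d)^\rho$, consider the vectors that have $p_\sigma-p_\rho$ in one slot $v$, where $v\in\sigma\ne\rho$, and zeros elsewhere. Their convex hull avoids the origin because of $\ell$, and it avoids the rest of the diagonal by the claim. Separating it from the diagonal gives linear functionals $\ell_v$, $v\in\rho$, with
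\[
\sum_{v\in\rho}\ell_v=0,\qquad \ell_v(p_\sigma-p_\rho)<0\quad\text{whenever }v\in\sigma\ne\rho.
\]
The functionals $\ell$ and $\ell_v$ span a space of dimension at most $d-1$, so they all vanish on some vector $y_\rho\neq0$.

Do this for every $\rho$, and put $S_\rho\eqdef p_\rho+[0,\eta]y_\rho$ for a small $\eta>0$. The function $\ell(x-p_\rho)$ proves (i). The function $\ell_v(x-p_\rho)$ is nonpositive on $D_v$, and its zero set in $D_v$ is $S_\rho$. These functions sum to zero over $v\in\rho$, which proves (ii).
\end{proof}

\begin{proposition}\label{prop:enumeration}
If $d\ge2$ and $1\le m\le n-d+1$, then
\[
f_d(n)\ge f_1(m)^{\binom{n-m}{d-1}}\qquad\text{and}\qquad f_{d,d-1}(n)\ge2^{m\binom{n-m}{d-1}}.
\]
\end{proposition}

\begin{proof}
Split $[n]$ as $U\sqcup W$ with $|W|=m$. Take the segments $S_\rho$ and the sets $D_v$, $v\in U$, from Proposition~\ref{prop:segments}. For each $\rho$, choose a $1$-representable complex $\Gamma_\rho$ on $W$, and represent it by possibly empty intervals $I_{\rho,w}\subseteq S_\rho$. For $w\in W$ let $D_w\eqdef\conv\bigcup_\rho I_{\rho,w}$.

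Property (i) gives $D_w\cap S_\rho=I_{\rho,w}$. By property (ii), for $\tau\subseteq W$ the set $\rho\cup\tau$ is a face of the nerve of $D_1,\dots,D_n$ exactly when $\tau\in\Gamma_\rho$. Hence the nerve determines every $\Gamma_\rho$, which proves the first bound. Its $(d-1)$-skeleton determines which of the intervals $I_{\rho,w}$ are empty, which proves the second.
\end{proof}

The quantity $h(m)\eqdef m\binom{n-m}{d-1}$ counts the $d$-sets that meet a given $m$-set in exactly one element. Comparing consecutive values shows that it is largest at $m=\lfloor(n+1)/d\rfloor$. Its maximum is at least its expectation for a random set that contains each element independently with probability $1/d$. So this $m$ satisfies
\begin{equation}\label{eq:oneovere}
h(m)\ge\Bigl(1-\frac1d\Bigr)^{d-1}\binom nd,\qquad\text{where }\Bigl(1-\frac1d\Bigr)^{d-1}>\frac1e.
\end{equation}
Proposition~\ref{prop:enumeration} now gives
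\[
\log f_d(n)\ge\frac1e\binom nd\frac{\log f_1(m)}m.
\]
The same inequality holds trivially for $d=1$ with $m=n$.

There are $e^{2m\log m-O(m)}$ interval graphs on $[m]$ by \cite[Theorem~1]{bukh_jeffs}, so $\log f_1(m)\ge2m\log m-O(m)$. Since $m\ge n/(2d)$, the lower bound in Theorem~\ref{thm:count} follows. When $n/d$ is bounded, we use $f_1(m)\ge2^m$ instead, and this gives the last assertion of the theorem.

\section{Counting skeleta: proof of Theorem \ref{thm:skeleta}}

\paragraph{The case $d\ge k+2$.}
Put $r\eqdef k+1$, and let $n$ be large. We first count the complexes of dimension at most $k$ that have exactly $g$ non-faces of size $r-1$. Every smaller non-face lies in one of these, so there are at most $(n^{r-1}2^{2^{r-1}})^g$ choices for the faces of size less than $r$. The $g$ non-faces exclude at least $g(n-r+1)/r$ sets of size $r$. So the number of these complexes is at most
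\begin{equation}\label{eq:missing}
2^{\binom nr-gn/(2r)}.
\end{equation}
Summing over $g\ge1$ shows that there are $(1+o(1))2^{\binom nr}$ complexes of dimension at most $k$, and that almost all of them have $g=0$. Those with $g=0$ are $(r,r)$-complexes, and so are $(k+2)$-representable. This proves the first assertion of (a).

Now let $d\le2k$ and put $j\eqdef2r-d$. Then $2\le j\le r-1$ and $r-j=d-k-1$. If a complex of dimension at most $k$ contains every $j$-set, then it is an $(r,j+1)$-complex, and it is $d$-representable by Theorem~\ref{thm:dimension}. If it misses a $j$-set, then $g\ge\binom{n-j}{r-1-j}$. By \eqref{eq:missing}, such complexes form a proportion $2^{-\Omega(n^{r-j})}$.

For the reverse inequality, identify $V_r$ with a subset of $[n]$. Call a $j$-subset of $V_r$ \emph{bad} if it is not a chain. Only $O(n^{r-j})$ of the $r$-subsets of $[n]$ contain a bad set or lie inside $V_r$. Take any family of the other $r$-sets, and generate a complex from this family and the chains in $V_r$. We obtain $2^{\binom nr-O(n^{r-j})}$ distinct complexes with no bad face. By Proposition~\ref{prop:obstruction} with $s=j$, none of them is the $k$-skeleton of a $d$-representable complex. This proves (a).

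\paragraph{The case $d=k+1$.}
Let $\mathcal H_n$ be the set of $d$-uniform hypergraphs on $[n]$ that arise as the intersecting $d$-tuples of convex sets in $\R^d$. Then $|\mathcal H_n|\le f_{d,d-1}(n)\le2^{O(n^{d-1})}|\mathcal H_n|$. These hypergraphs form a hereditary class, meaning one closed under isomorphism and under taking induced subhypergraphs. We use two facts that hold for every hereditary class of $d$-uniform hypergraphs.
\begin{itemize}
\item The ratio $\log_2|\mathcal H_n|/\binom nd$ is non-increasing in $n$, and so has a limit, which we call $c_d$ (see Bollob\'as and Thomason \cite{bollobas_thomason}).
\item There are disjoint families $F_0,F\subseteq\binom{[n]}d$ with $|F|\ge(c_d-o(1))\binom nd$ such that $F_0\cup F'\in\mathcal H_n$ for all $F'\subseteq F$ (Dotson and Nagle \cite{dotson_nagle}).
\end{itemize}
The first fact and Corollary~\ref{cor:hypergraph} give $c_d<1$. Proposition~\ref{prop:enumeration} and \eqref{eq:oneovere} give $c_d>1/e$. The remaining assertion of (b) follows from the next proposition, applied to a prime $p=(2+o(1))d$. Its proof is inspired by Kalai's enumeration of $\mathbb Q$-acyclic complexes \cite{kalai}.

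\begin{proposition}
For every $d\ge2$ and every prime $p>d$,
\[
c_d\le1-\frac{d(p-d)}{p(p-1)}+\frac1{\log_2p}.
\]
\end{proposition}

\begin{proof}
Restrict the families in the second fact to a random set of $p$ vertices, and let $n\to\infty$. This gives disjoint $F_0,F\subseteq\binom{[p]}d$ with $|F|\ge c_d\binom pd$ such that $F_0\cup F'\in\mathcal H_p$ for all $F'\subseteq F$.

Identify the integer chains on the $j$-subsets of $[p]$ with $\bigwedge^j\Z^p$. The boundary map $\partial$ is then contraction with the all-ones vector $\one$. For $H\subseteq\binom{[p]}d$, let $B(H)$ be the lattice generated by the boundaries of the members of $H$.

If $H\in\mathcal H_p$, then $B(H)$ is \emph{saturated}: it contains each integer chain that has a nonzero multiple in it. To see this, let $\Delta$ be the nerve of polytopes that realize $H$, and let $X\subset\R^d$ be their union. By the nerve theorem and Alexander duality, $\widetilde H^{d-1}(\Delta)\cong\widetilde H_0(S^d\setminus X)$ is free. By universal coefficients, $\widetilde H_{d-2}(\Delta)$ is torsion-free. A chain with a nonzero multiple in $B(H)$ is a cycle of $\Delta$ whose class is torsion, so it lies in $B(H)$.

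In particular, $B(F_0\cup F)/B(F_0)\cong\Z^b$ for some $b$. Let $A$ be the $b\times|F|$ integer matrix whose columns are the classes of $\partial\sigma$ for $\sigma\in F$. If $F'\subseteq F$ indexes $b$ independent columns, then the saturated lattice $B(F_0\cup F')$ has finite index in $B(F_0\cup F)$, and so equals it. Thus all maximal minors of $A$ are $0$ or $\pm1$, and the Cauchy--Binet formula gives
\begin{equation}\label{eq:det}
1\le\det AA^{\mathsf T}\le2^{|F|}.
\end{equation}

We show that a large power of $p$ divides this determinant. Over $\mathbb F_p$ we have $\one\in\one^\perp$, so the space
\[
Y\eqdef\one\wedge\textstyle\bigwedge^{d-1}(\one^\perp)
\]
has dimension $\binom{p-2}{d-1}$. Its elements are cycles, because all their factors lie in $\one^\perp$. They are also orthogonal to all cycles, because $\langle\one\wedge x,z\rangle=\langle x,\partial z\rangle$. Let $Y_F$ consist of the elements of $Y$ that are supported on $F$. Then
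\[
\dim Y_F\ge\binom{p-2}{d-1}-\binom pd+|F|.
\]

Let $y\in Y_F$, and lift it to $\Z^F$. The boundary of the lift is divisible by $p$, so by saturation it lies in $pB(F_0\cup F)$. Hence $Ay=0$ over $\mathbb F_p$. Next, $A$ is surjective over $\Z$, so every vector in its kernel over $\mathbb F_p$ lifts to its kernel over $\Z$. Such a lift is the restriction to $F$ of a cycle, so it is orthogonal to $y$ modulo $p$. Therefore $y=A^{\mathsf T}x$ for some $x\in\mathbb F_p^b$, and $AA^{\mathsf T}x=0$.

So $AA^{\mathsf T}$ has nullity at least $\dim Y_F$ over $\mathbb F_p$, and $p^{\dim Y_F}$ divides its determinant. By \eqref{eq:det}, $\dim Y_F\le\binom pd/\log_2p$. Comparing the two bounds on $\dim Y_F$ and dividing by $\binom pd$ completes the proof.
\end{proof}

\section{Problems and remarks}
\begin{itemize}
\item For fixed $d\ge2$, our proofs place $\log f_d(n)/\bigl(\binom nd\log n\bigr)$ asymptotically between $2(1-1/d)^{d-1}$ and $2$. The upper bound improves that of \cite{bukh_jeffs} for all $d\ge2$, and the lower bound does so for all $d\ge3$. For $d=2$, the lower bound $3/2$ from \cite{bukh_jeffs} is better than ours. In Proposition~\ref{prop:enumeration}, each $d$-tuple that contributes one bit to the skeleton contributes about $2\log n$ to $\log f_d(n)$. Does the ratio tend to $2c_d$ in every dimension?

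\item Does $c_d$ converge as $d\to\infty$? By Theorem~\ref{thm:skeleta}, all its limit points lie in $[1/e,3/4]$.

\item Theorem~\ref{thm:dimension} uses only the largest face and the smallest non-face of a complex. For a complex $\Delta$ other than a simplex, let $\delta$ be the maximum of $|\sigma|+|\tau|-|T|$ over all faces $\sigma,\tau$ and all non-faces $T\subseteq\sigma\cup\tau$. An $(r,s)$-complex has $\delta\le2r-s$. Is $\Delta$ always $(\delta+1)$-representable?

\item The coordinates in Section~\ref{sec:dimension} need exponentially many bits. For fixed $r$, can every $r$-uniform hypergraph on $n$ vertices be realized in $\R^{r+1}$ by polytopes whose vertices have integer coordinates of size polynomial in $n$?
\end{itemize}

\end{document}
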